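\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\G}{\mathfrak{G}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The Singular Set without a Frequency Formula]{The Singular Set in the\\
Lower Dimensional Obstacle Problem\\ without a Frequency Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35}
\keywords{Thin obstacle problem, singular set, vanishing order, Gaussian weight}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garofalo and Petrosyan on the
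singular set in the lower dimensional obstacle problem: the blowups at
singular points are unique, nonzero and continuous in the point, and the
strata of the singular set are covered by $C^1$ manifolds.

Zero and nonzero obstacles are handled together. The proof rests on one
integration by parts against a Gaussian, used with three test functions.
It needs no form of Almgren's frequency formula.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The lower dimensional obstacle problem}

Let $n\geq2$, write $x=(x',x_n)$, and identify $\R^{n-1}$ with
$\{x_n=0\}$. Put $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\R^{n-1}$. A
function $v$ that minimizes the Dirichlet integral in $B_1^+$ while
staying above a \emph{thin obstacle} $\phi$ on $B_1'$ solves the
\emph{Signorini problem}
\begin{equation}\label{eq:S}\tag{S}
\begin{gathered}
\Delta v=0\quad\text{in }B_1^+,\\
v\geq\phi,\quad \partial_{x_n}v\leq0,\quad
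(v-\phi)\,\partial_{x_n}v=0\quad\text{on }B_1'.
\end{gathered}
\end{equation}
Solutions are understood to lie in $C^1(B_1^+\cup B_1')$, as minimizers do
by \cite{Ca1}, and are extended evenly in $x_n$. The \emph{free boundary}
$\Gamma(v)$ is the boundary in $B_1'$ of the \emph{coincidence set}
$\Lambda(v)=\{v=\phi\}\cap B_1'$. The \emph{singular set} $\Sigma(v)$
consists of the points of $\Gamma(v)$ at which $\Lambda(v)$ has
$\H^{n-1}$-density zero.

\subsection*{Recent developments}

Almgren's frequency was brought into this problem in \cite{ACS} and, for
nonzero obstacles, in \cite{CSS}. Garofalo and Petrosyan \cite{GP} then
described the singular set. They showed that the singular points are those
of even frequency $\kappa$, that the solution has a nondegenerate Taylor
expansion of order $\kappa$ there, and that these points lie on countably
many $C^1$ manifolds. For $\phi\in C^{k,1}$ their results apply to the
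frequencies $\kappa<k$.

Their proof starts from a truncated frequency formula. This gives growth
estimates and homogeneous blowups, which are then classified. Formulas
modeled on those of Weiss \cite{We} and Monneau \cite{Mo1} give in turn
nondegeneracy, uniqueness and continuity. Finally the singular set is
split into closed pieces, and Whitney's conditions of order $\kappa$ are
verified on each of them. See also the survey \cite{Fe}. Garofalo and
Ros-Oton \cite{GR} extended this scheme to the fractional Laplacian and to
obstacles of class $C^{\kappa,\alpha}$. For the zero obstacle, Colombo,
Spolaor and Velichkov \cite{CSV} and Savin and Yu \cite{SY} obtained, with
further work, logarithmic rates and local coverings by $C^{1,\log}$
manifolds.

The work closest to ours concerns the parabolic problem. Gaussian versions
of the Weiss and Monneau formulas are due to Danielli, Garofalo, Petrosyan
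and To \cite{DGPT}, who use them together with a frequency formula. Shi
\cite{Sh} views the rescalings as a gradient flow of the Gaussian Weiss
energy, and uses the vanishing order in place of the frequency. Arya and
Shi \cite{AS} prove a structure theorem for variable coefficients. They
rely on Carleman estimates, on a spectral bound for the negative part of
the Weiss energy, and, to identify the blowups, on the expansion theorem
of \cite{DGPT}.

\subsection*{Main results}

We reprove the main results of \cite{GP}, for both zero and nonzero
obstacles, as Theorems~\ref{thm:char}, \ref{thm:diff} and
\ref{thm:structure}. The contribution is the proof. We keep the
functionals of Weiss and Monneau type, in Gaussian form, and remove most
of what surrounds them. There are four steps.

\begin{enumerate}
\item For an exponent $\lambda$ below the vanishing order $\kappa$, the
Weiss energy trivially has a nonnegative limit at scale zero. Letting
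$\lambda\uparrow\kappa$ gives the lower bound for which a frequency
formula is normally required.
\item The same inequality yields a sequence of scales at which the
solution is almost homogeneous. One such sequence is enough.
\item The Monneau inequality holds for the distance to a polynomial, with
an error that does not depend on the polynomial. Growth, nondegeneracy and
uniqueness then follow together from the triangle inequality.
\item On $\R^{n-1}$, the rescalings at two nearby points are translates of
each other. This gives Whitney's condition of first order, which suffices.
\end{enumerate}

The normalization of the obstacle comes from \cite{GP}. The cutoff and the
identities of Lemma~\ref{lem:identities} are stationary versions of those
in \cite{DGPT,Sh,AS}. Jeon and Petrosyan \cite{JP} also vary the exponent
in the Weiss energy, in order to derive a frequency formula. Testing the
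equation with a harmonic polynomial that is positive on
$\R^{n-1}\setminus\{0\}$ is an idea of Monneau \cite{Mo2}, used in
\cite{GP}. The combination of Whitney's theorem with the implicit function
theorem follows Caffarelli \cite{Ca2}, and the use of limits of secants to
find a $C^1$ manifold goes back to Glaeser \cite{Gl}.

\subsection*{Structure of the paper}

\begin{itemize}
\item Section~\ref{sec:norm} reduces \eqref{eq:S} to a problem with zero
obstacle and a right-hand side.
\item Section~\ref{sec:known} recalls two standard estimates and Whitney's
theorem.
\item Section~\ref{sec:main} states the main results.
\item Section~\ref{sec:mono} derives the two monotonicity formulas.
\item Section~\ref{sec:proofs} proves the main results.
\end{itemize}

\section{Normalization}\label{sec:norm}

Throughout, $v$ solves \eqref{eq:S} with $\phi\in C^{k,\alpha}(B_1')$,
where $k\geq2$ and $0<\alpha\leq1$, and we put $\ell=k+\alpha$. The
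setting of \cite{GP} is $\alpha=1$. If $\phi=0$, then $k$ can be taken as
large as we wish.

\subsection{Subtracting the obstacle}

Comparing powers of $x_n$, one sees that a polynomial $Q(x')$ has exactly
one extension to a harmonic polynomial that is even in $x_n$, namely
\[
\tilde Q(x)=\sum_{j\geq0}\frac{(-1)^j}{(2j)!}\,x_n^{2j}\,\Delta_{x'}^jQ(x').
\]
For $\kappa>0$, let $\P_\kappa$ be the cone of $\kappa$-homogeneous
harmonic polynomials that are even in $x_n$ and nonnegative on $\R^{n-1}$.
A nonzero element has a nonzero restriction to $\R^{n-1}$. Hence
$\P_\kappa=\{0\}$ unless $\kappa$ is an even integer.

\begin{definition}
The class $\G_\ell(M)$ consists of the compactly supported functions $u$
on $\R^n$ that are even in $x_n$, of class $C^1$ on $\{x_n\geq0\}$, and
satisfy
\begin{gather*}
\Delta u=f\quad\text{in }\{x_n\neq0\},\qquad |f(x)|\leq M|x|^{\ell-2},\\
u\geq0,\quad\partial_{x_n}u\leq0,\quad u\,\partial_{x_n}u=0
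\quad\text{on }\R^{n-1}.
\end{gather*}
Here $\partial_{x_n}u$ is taken from above. We omit $M$ when its value is
irrelevant.
\end{definition}

In the sense of distributions on $\R^n$, such a function satisfies
\begin{equation}\label{eq:mu}
\Delta u=f-\mu,\qquad
\mu=-2\,\partial_{x_n}u\;\H^{n-1}\big|_{\R^{n-1}}\geq0.
\end{equation}
The measure $\mu$ is concentrated on $\Lambda(u)=\{u=0\}\cap\R^{n-1}$.
Since $u(\cdot,0)$ attains its minimum on this set,
\begin{equation}\label{eq:vanish}
u=x\cdot\nabla u=0\quad\mu\text{-a.e.}
\end{equation}

Fix a small $\delta>0$ and a radial function $0\leq\chi\in
C_c^\infty(B_\delta)$ equal to $1$ near the origin. For
$z\in\overline{B'_{1-2\delta}}$, let $Q^z$ be the Taylor polynomial of
degree $k$ of $\phi(z+\cdot)$ at the origin, and set
\[
u^z(x)=\chi(x)\big(v(z+x)-\tilde Q^z(x)-\phi(z+x')+Q^z(x')\big).
\]
Off $\R^{n-1}$, the Laplacian of the second factor is
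$\Delta_{x'}(Q^z-\phi(z+\cdot))=O(|x'|^{\ell-2})$. The terms containing
derivatives of $\chi$ are bounded and vanish near the origin, and
$\partial_{x_n}\chi=0$ on $\R^{n-1}$. Therefore $u^z\in\G_\ell(M)$ with
$M$ independent of $z$. The map $z\mapsto u^z$ is continuous in the
uniform norm, and
\begin{equation}\label{eq:trace}
u^z(x')=\chi(x')\,(v-\phi)(z+x')\quad\text{on }\R^{n-1}.
\end{equation}
Our statements depend only on the germ of $u^z$ at the origin. As $\delta$
is arbitrary, they apply to all $z\in B_1'$.

\subsection{Vanishing order}

\begin{definition}
The \emph{vanishing order} of $u\in\G_\ell$ is
\[
\ord u=\sup\Big\{\lambda \Bigm| \int_{\R^n}u^2|x|^{-n-2\lambda}\,dx<\infty\Big\}.
\]
For $0<\kappa<\ell$ we put
$\Gamma^*_\kappa(v)=\{z\in\Gamma(v)\mid\ord u^z=\kappa\}$.
\end{definition}

In \cite{GP}, the set $\Gamma_\kappa(v)$ of free boundary points of
frequency $\kappa<k$ is defined by the condition
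\[
\lim_{r\to0}\,r\frac{d}{dr}\log\max\{H(r),r^{n-1+2k}\}=n-1+2\kappa,
\qquad H(r)=\int_{\partial B_r}(u^z)^2.
\]
For $\phi=0$ the maximum is replaced by $H(r)$. In both cases, integration
gives $H(r)=r^{n-1+2\kappa+o(1)}$. Thus, directly from the definitions,
\begin{equation}\label{eq:inclusion}
\Gamma_\kappa(v)\subset\Gamma^*_\kappa(v).
\end{equation}
We shall work with the larger set.

\section{Known results}\label{sec:known}

The following estimates are classical. We include the short proofs.

\begin{lemma}[Local estimates]\label{lem:local}
Let $u\in\G_\ell$, $q\in\P_\kappa$ and $R>0$. Then, with $C=C(n,R)$,
\begin{align}
\|u-q\|_{L^\infty(B_R)}&\leq
C\big(\|u-q\|_{L^2(B_{2R})}+\|f\|_{L^\infty(B_{2R})}\big),\label{eq:sup}\\
\|u\|_{W^{2,2}(B_R^+)}&\leq
C\big(\|u\|_{L^2(B_{2R})}+\|f\|_{L^2(B_{2R})}\big).\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
We have $\Delta(u-q)\leq f$, with equality on the open set $\{u>q\}$,
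which does not meet $\Lambda(u)$. Hence
$\Delta(u-q)^\pm\geq-\|f\|_{L^\infty(B_{2R})}$ in $B_{2R}$, and
\eqref{eq:sup} follows from the mean value inequality.

Let $\zeta$ denote a cutoff function in $B_{2R}$. Testing \eqref{eq:mu}
with $\zeta^2u$ and using \eqref{eq:vanish}, we bound $\nabla u$ in
$L^2_\loc(B_{2R})$. If $D_h$ is a difference quotient in a direction of
$\R^{n-1}$, the boundary conditions give $D_hu\,D_h\mu\leq0$. So, for
small $h$,
\[
\int\nabla D_hu\cdot\nabla(\zeta^2D_hu)\leq\int f\,D_{-h}(\zeta^2D_hu)
\leq\|f\|_{L^2(B_{2R})}\|\nabla(\zeta^2D_hu)\|_{L^2}.
\]
By Young's inequality this bounds $\nabla\nabla_{x'}u$ in $L^2(B_R)$. The
remaining derivative in $B_R^+$ is $\partial_{x_n}^2u=f-\Delta_{x'}u$.
\end{proof}

We need Whitney's extension theorem \cite{Wh} only in the following
special case.

\begin{theorem}[Whitney]\label{thm:whitney}
Let $Z\subset\R^{n-1}$ be compact and let $V$ be a finite dimensional
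normed space. Suppose that the linear maps $T_z:\R^{n-1}\to V$ depend
continuously on $z\in Z$, and that $T_z(y-z)=o(|y-z|)$ uniformly as
$|y-z|\to0$ with $y,z\in Z$. Then there is $F\in C^1(\R^{n-1};V)$ with
$F(z)=0$ and $DF(z)=T_z$ for all $z\in Z$.
\end{theorem}

\section{Singular set: statement of main results}\label{sec:main}

\begin{theorem}[Characterization of singular points]\label{thm:char}
Let $u\in\G_\ell$ have vanishing order $\kappa\in(0,\ell)$. Then
$\Lambda(u)$ has density zero at the origin if and only if $\kappa$ is an
even integer.
\end{theorem}

\begin{theorem}[$\kappa$-differentiability at singular points]\label{thm:diff}
Let $\kappa=2m<\ell$, $m\in\N$. Every $u\in\G_\ell$ of vanishing order
$\kappa$ has an expansion
\[
u(x)=p(x)+o(|x|^\kappa),\qquad p\in\P_\kappa\setminus\{0\}.
\]
The polynomial $p^z$ obtained in this way from $u^z$ is a continuous
function of $z\in\Gamma_\kappa^*(v)$.
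\end{theorem}

\begin{definition}[Dimension at a singular point]
For $\kappa=2m<\ell$ and $z\in\Gamma^*_\kappa(v)$, let
\[
d^z=\dim\{\xi\in\R^{n-1}\mid\xi\cdot\nabla_{x'}p^z(\cdot,0)\equiv0\},
\qquad
\Sigma_\kappa^d(v)=\{z\in\Gamma^*_\kappa(v)\mid d^z=d\}.
\]
Since $p^z(\cdot,0)$ is not constant, $d^z\leq n-2$.
\end{definition}

\begin{theorem}[Structure of the singular set]\label{thm:structure}
Let $\kappa=2m<\ell$, $m\in\N$. Then $\Gamma^*_\kappa(v)\subset\Sigma(v)$.
Near each of its points $z_0$, the set $\Gamma_\kappa^*(v)$ lies in a
$C^1$ submanifold of $\R^{n-1}$ of dimension $d^{z_0}$. In particular, for
$0\leq d\leq n-2$, countably many $d$-dimensional $C^1$ manifolds cover
$\Sigma^d_\kappa(v)$.
\end{theorem}

Multiplication by $\chi$ sends the class $\mathfrak S_k$ of \cite{GP} into
$\G_{k+1}$, and the class $\mathfrak S$ into every $\G_\ell$. In view of
\eqref{eq:inclusion}, the statements above therefore contain Theorems
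1.3.6 and 1.3.8 of \cite{GP} (zero obstacle) and Theorems 2.6.3 and 2.6.5
(nonzero obstacle). They also contain Theorems 1.3.2 and 2.6.2, because
the expansion shows that every blowup is a positive multiple of $p$.

\section{Weiss and Monneau type monotonicity formulas}\label{sec:mono}

Let $G(x)=e^{-|x|^2/2}$. From now on $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ are the inner product and the norm of $L^2(\R^n,G\,dx)$. For
$u\in\G_\ell$ and $\lambda>0$, Fubini's theorem gives
\[
\int_0^\infty\|r^{-\lambda}u(r\,\cdot)\|^2\,\frac{dr}r
=c_{n,\lambda}\int_{\R^n}u^2|x|^{-n-2\lambda}\,dx,
\qquad 0<c_{n,\lambda}<\infty.
\]
Since $u$ is bounded, it follows that
\begin{equation}\label{eq:ord}
\ord u=\sup\Big\{\lambda\Bigm|
\int_0^1\|r^{-\lambda}u(r\,\cdot)\|^2\,\frac{dr}r<\infty\Big\}.
\end{equation}

Fix $u\in\G_\ell(M)$ and a real number $\kappa\in(0,\ell)$, and put
$\gamma=\ell-\kappa$. Constants $C$ depend only on $n,\ell,\kappa,M$. A dot
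stands for $r\frac{d}{dr}$. We consider
\[
u_r(x)=\frac{u(rx)}{r^\kappa},\qquad
\dot u_r=x\cdot\nabla u_r-\kappa u_r,\qquad
W(r)=\|\nabla u_r\|^2-\kappa\|u_r\|^2.
\]
Then $u_r\in\G_\ell(Mr^\gamma)$. We write $\Delta u_r=f_r-\mu_r$ as in
\eqref{eq:mu}, so that $\|f_r\|\leq Cr^\gamma$.

\begin{lemma}\label{lem:identities}
For $r>0$ and $q\in\P_\kappa$,
\begin{align}
\langle\dot u_r-f_r,u_r\rangle&=W(r),\label{eq:a}\\
\langle\dot u_r-f_r,\dot u_r\rangle&=\tfrac12\dot W(r),\label{eq:b}\\
\langle\dot u_r-f_r,q\rangle&=-\int qG\,d\mu_r\leq0.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi\in W^{1,2}_\loc(\R^n)$ be continuous. We test the equation for
$u_r$ with $\psi G$ and use $\nabla G=-xG$. This gives
\[
\langle\nabla u_r,\nabla\psi\rangle-\kappa\langle u_r,\psi\rangle
=\langle\dot u_r-f_r,\psi\rangle+\int\psi G\,d\mu_r .
\]
By \eqref{eq:H2} and even symmetry, $r\mapsto u_r$ is a $C^1$ curve in
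$W^{1,2}(\R^n)$, and $\dot u_r$ is a continuous function. So we may take
$\psi=u_r$ and $\psi=\dot u_r$. In both cases the last integral vanishes
by \eqref{eq:vanish}, and we obtain \eqref{eq:a} and \eqref{eq:b}. For
$\psi=q$, the left-hand side equals
$\langle u_r,-\Delta q+x\cdot\nabla q-\kappa q\rangle=0$, and we obtain
\eqref{eq:c}.
\end{proof}

\begin{theorem}[Weiss type formula]\label{thm:weiss}
If $\ord u\geq\kappa$, then
\begin{equation}\label{eq:weiss}
\int_0^r\|\dot u_s\|^2\,\frac{ds}s\leq W(r)+Cr^{2\gamma}
\qquad\text{for }0<r\leq1.
\end{equation}
\end{theorem}

\begin{proof}
Let $0<\lambda<\kappa$, and define $u_s^\lambda$, $f_s^\lambda$,
$W^\lambda$ with $\lambda$ in place of $\kappa$. For $s\leq1$ we have
$\|f^\lambda_s\|=s^{\kappa-\lambda}\|f_s\|\leq Cs^\gamma$, with $C$
independent of $\lambda$. Thus \eqref{eq:b}, for the exponent $\lambda$,
gives
\[
\dot W^\lambda(s)\geq\|\dot u_s^\lambda\|^2-\|f_s^\lambda\|^2
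\geq\|\dot u_s^\lambda\|^2-Cs^{2\gamma}.
\]
Since $\lambda<\ord u$, by \eqref{eq:ord} there are $s_j\to0$ with
$\|u^\lambda_{s_j}\|\to0$. Moreover
$W^\lambda(s_j)\geq-\lambda\|u^\lambda_{s_j}\|^2$. Integrating from $s_j$
to $r$ and letting $j\to\infty$, we find
\[
\int_0^r\|\dot u^\lambda_s\|^2\,\frac{ds}s\leq W^\lambda(r)+Cr^{2\gamma}.
\]
Now let $\lambda\uparrow\kappa$ and apply Fatou's lemma.
\end{proof}

\begin{theorem}[Monneau type formula]\label{thm:monneau}
If $\ord u\geq\kappa$, then for every $q\in\P_\kappa$
\begin{equation}\label{eq:monneau}
\|u_s-q\|\leq\|u_r-q\|+Cr^\gamma\qquad\text{for }0<s\leq r\leq1.
\end{equation}
The constant $C$ does not depend on $q$.
\end{theorem}

\begin{proof}
Put $Y(r)=(\|u_r-q\|^2+r^{2\gamma})^{1/2}$. By \eqref{eq:a}, \eqref{eq:c}
and \eqref{eq:weiss},
\[
Y\dot Y\geq\langle\dot u_r,u_r-q\rangle
\geq W(r)+\langle f_r,u_r-q\rangle
\geq-Cr^{2\gamma}-Cr^\gamma Y.
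\]
As $Y\geq r^\gamma$, this gives $\dot Y\geq-Cr^\gamma$. Hence
$Y(s)\leq Y(r)+Cr^\gamma$, which implies \eqref{eq:monneau}.
\end{proof}

\section{Singular set: proofs}\label{sec:proofs}

We keep the notation of Section~\ref{sec:mono}. The first task is to find
one sequence of good scales.

\begin{lemma}[Almost homogeneous scales]\label{lem:scales}
If $\ord u=\kappa$, there are $r_j\to0$ such that
\begin{equation}\label{eq:scales}
\|\dot u_{r_j}\|+r_j^\gamma=o(h_j),\qquad\text{where }h_j=\|u_{r_j}\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(r)=\int_0^r(\|\dot u_s\|^2+s^{2\gamma})\frac{ds}s$, which is finite
by \eqref{eq:weiss}. If the lemma is false, then $\|u_r\|^2=O(\dot J(r))$
as $r\to0$. By \eqref{eq:weiss} and \eqref{eq:a},
\[
J(r)\leq(\|\dot u_r\|+Cr^\gamma)\|u_r\|+Cr^{2\gamma}=O(\dot J(r)).
\]
So for some $\epsilon>0$ the function $r^{-\epsilon}J(r)$ is nondecreasing
near $0$, and
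\[
\int_0^r\|u_s\|^2\,\frac{ds}s=O(J(r))=O(r^\epsilon).
\]
Summing over dyadic intervals, we get
$\int_0^1s^{-\epsilon/2}\|u_s\|^2\frac{ds}s<\infty$. By \eqref{eq:ord},
$\ord u\geq\kappa+\epsilon/4$, a contradiction.
\end{proof}

\begin{lemma}[One polynomial blowup]\label{lem:blowup}
Let $\ord u=\kappa$, and let $r_j$, $h_j$ be as in \eqref{eq:scales}.
Assume that $\kappa$ is an even integer or that $\Lambda(u)$ has density
zero at the origin. Then there is $q\in\P_\kappa$ with $\|q\|=1$ such
that, along a subsequence, $\|u_{r_j}/h_j-q\|\to0$.
\end{lemma}

\begin{proof}
Let $w_j=u_{r_j}/h_j$. By \eqref{eq:scales} and \eqref{eq:a},
\[
\|w_j\|=1,\qquad\|x\cdot\nabla w_j-\kappa w_j\|\to0,\qquad
\|\nabla w_j\|^2\to\kappa,
\]
and $f_{r_j}/h_j\to0$ in norm and locally uniformly. Integration by parts
gives $\||x|w_j\|^2=n+2\langle w_j,x\cdot\nabla w_j\rangle$, so
$\||x|w_j\|$ is bounded. By Rellich's compactness theorem, a subsequence
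of $w_j$ therefore converges to some $q$ in norm and weakly in
$W^{1,2}_\loc$. The limit has norm $1$. It is $\kappa$-homogeneous, even
in $x_n$, and has a nonnegative trace on $\R^{n-1}$.

It remains to show that $\Delta q=0$ in $\R^n$, since a smooth homogeneous
function is a polynomial. By \eqref{eq:mu}, it suffices to prove that
$\partial_{x_n}w_j\to0$ in $L^1_\loc(\R^{n-1})$. These functions are
bounded in $L^2_\loc(\R^{n-1})$, by \eqref{eq:H2} and the trace theorem.

If $\Lambda(u)$ has density zero, then
$\H^{n-1}(\Lambda(w_j)\cap B_R')\to0$ for each $R$. Since
$\partial_{x_n}w_j=0$ on $\R^{n-1}\setminus\Lambda(w_j)$, the claim
follows from the Cauchy--Schwarz inequality.

If $\kappa$ is even, we apply \eqref{eq:c} to the even harmonic extension
of $|x'|^\kappa$, which belongs to $\P_\kappa$. This gives
\[
\int_{\R^{n-1}}|x'|^\kappa\,|\partial_{x_n}w_j|\,G\,dx'
\leq C\,\frac{\|\dot u_{r_j}\|+r_j^\gamma}{h_j}\to0.
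\]
The claim follows, as the $L^2$ bound excludes concentration at the
origin.
\end{proof}

\begin{theorem}[Uniqueness and nondegeneracy of the blowup]\label{thm:unique}
Let $\kappa=2m<\ell$ and $\ord u\geq\kappa$. As $r\to0$, the functions
$u_r$ converge in norm and locally uniformly to some $p\in\P_\kappa$. If
$\ord u=\kappa$, then $p\neq0$.
\end{theorem}

\begin{proof}
By \eqref{eq:sup}, it is enough to prove convergence in norm. If
$\ord u>\kappa$, then $\liminf_{r\to0}\|u_r\|=0$, and \eqref{eq:monneau}
with $q=0$ gives $u_r\to0$.

Let $\ord u=\kappa$, and take $r_j$, $h_j$, $q$ from
Lemma~\ref{lem:blowup}. We apply \eqref{eq:monneau} to the polynomial
$h_jq$ and use \eqref{eq:scales}. We obtain $\epsilon_j\to0$ such that
\begin{equation}\label{eq:trap}
\|u_s-h_jq\|\leq\epsilon_jh_j\qquad\text{for all }0<s\leq r_j.
\end{equation}
Using \eqref{eq:trap} for a single $j$ with $\epsilon_j\leq\frac12$, we
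see that $\|u_s\|$ stays between two positive constants for small $s$.
Hence a subsequence of $h_j=\|u_{r_j}\|$ tends to some $h\in(0,\infty)$.
Letting $j\to\infty$ along it in \eqref{eq:trap}, we conclude that
$u_s\to hq$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $\Lambda(u)$ has density zero, then $\P_\kappa\neq\{0\}$ by
Lemma~\ref{lem:blowup}, so $\kappa$ is even. Conversely, let $\kappa$ be
even, and let $p\neq0$ be given by Theorem~\ref{thm:unique}. For each
$\epsilon>0$ and all small $r$, the set $\Lambda(u_r)\cap B_1'$ lies in
$\{p\leq\epsilon\}\cap B_1'$. The measure of the latter set tends to zero
with $\epsilon$, because $p(\cdot,0)$ is a nonzero nonnegative polynomial.
\end{proof}

We now let the center vary. Fix $\kappa=2m<\ell$ and put
\[
Z=\{z\in\overline{B'_{1-2\delta}}\mid\ord u^z\geq\kappa\},\qquad
p^z=\lim_{r\to0}u_r^z\quad\text{for }z\in Z.
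\]

\begin{theorem}[Continuous dependence of the blowups]\label{thm:cont}
The set $Z$ is compact, and $z\mapsto p^z$ is continuous on $Z$. If
$z_j\to z$ in $Z$ and $s_j\to0$, then $u^{z_j}_{s_j}\to p^z$ locally
uniformly.
\end{theorem}

\begin{proof}
By \eqref{eq:monneau}, $\|u_s^z\|\leq\|u^z\|+C$ for $z\in Z$ and
$0<s\leq1$. This bound passes to the closure of $Z$, and by \eqref{eq:ord}
it implies $\ord u^z\geq\kappa$. So $Z$ is closed.

Let $z_j\to z$ in $Z$. For fixed $r\leq1$ we have $u_r^{z_j}\to u_r^z$, so
\eqref{eq:monneau} gives
\[
\limsup_{j\to\infty}\ \sup_{0<s\leq r}\|u_s^{z_j}-p^z\|
\leq\|u_r^z-p^z\|+Cr^\gamma.
\]
The right-hand side tends to zero with $r$. Hence both $p^{z_j}$ and
$u^{z_j}_{s_j}$ converge to $p^z$ in norm. The locally uniform convergence
follows from \eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
The expansion says that $u_r\to p$ uniformly on $\partial B_1$. So the
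theorem follows from Theorems~\ref{thm:unique} and \ref{thm:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The inclusion $\Gamma_\kappa^*(v)\subset\Sigma(v)$ follows from
Theorem~\ref{thm:char} and \eqref{eq:trace}. Given
$z_0\in\Gamma_\kappa^*(v)$, choose $\delta$ with $|z_0|<1-2\delta$, so
that $Z$ contains $\Gamma_\kappa^*(v)$ near $z_0$.

\medskip\emph{Step 1: Whitney's extension.}
Let $V$ be the space of $(\kappa-1)$-homogeneous polynomials on
$\R^{n-1}$. For $z\in Z$ define $T_z:\R^{n-1}\to V$ by
\[
T_z\xi=\xi\cdot\nabla_{x'}p^z(\cdot,0).
\]
These maps are continuous in $z$. Suppose that they do not satisfy the
hypothesis of Theorem~\ref{thm:whitney}. By compactness, there are then
points $y_j\neq z_j$ of $Z$, both tending to some $z\in Z$, such that
\[
s_j=|y_j-z_j|\to0,\qquad e_j=\frac{y_j-z_j}{s_j}\to e,\qquad T_ze\neq0.
\]
By \eqref{eq:trace}, for each $x'\in\R^{n-1}$ and all large $j$,
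\[
u^{y_j}_{s_j}(x')=u^{z_j}_{s_j}(x'+e_j).
\]
Theorem~\ref{thm:cont} gives $p^z(x')=p^z(x'+e)$ in the limit. Thus the
polynomial $t\mapsto p^z(x'+te)$ is periodic, hence constant. This means
that $T_ze=0$, a contradiction. Consequently there is
$F\in C^1(\R^{n-1};V)$ with $F=0$ and $DF=T$ on $Z$.

\medskip\emph{Step 2: Implicit function theorem.}
Let $\pi$ be a linear projection of $V$ onto the range of $T_{z_0}$, which
has dimension $n-1-d^{z_0}$. As a map into this range, $\pi\circ F$ is a
submersion at $z_0$. Near $z_0$, its zero set is therefore a $C^1$
manifold of dimension $d^{z_0}$, and this zero set contains $Z$. Finally,
countably many of the neighborhoods obtained for $z_0\in\Sigma_\kappa^d(v)$
cover $\Sigma_\kappa^d(v)$.
\end{proof}

\section*{Concluding remarks and open problems}

\subsection*{The frequency}
We have not reproved the monotonicity of the truncated frequency, which in
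\cite{GP} also shows that every free boundary point has a frequency. The
vanishing order exists by definition, and \eqref{eq:inclusion} is the only
link between the two notions that the results require.

\subsection*{Rates and variable coefficients}
The proof gives no rate of convergence to the blowup; for rates see
\cite{CSV,SY}. It also uses that the bound on $f_r$ is known in advance.
For variable coefficients the error involves derivatives of $u_r$, and the
passage $\lambda\uparrow\kappa$ in Theorem~\ref{thm:weiss} would need a
further argument. We do not know whether the results of \cite{AS} can be
reached in this way.

\end{document}
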